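# Sign and size of the anomalous breathing shift for any number of trapped one-dimensional bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ harmonically trapped bosons in one dimension whose only interaction is a short-range three-body force. The scale anomaly moves the lowest compressional mode away from twice the trap frequency. This shift has been known exactly for $N=3$, and in the mean-field local density approximation for large $N$. For attractive forces, we prove that the shift is positive for every $N$ and at every coupling strength. We bound it from below by Tan's contact and, in the zero-range limit, by $N(N-2)/3$ times an explicit function of the trimer binding energy. The proof also covers two-dimensional bosons with pair attraction. For either sign of the interaction, we obtain the first two terms of the weak-coupling expansion in closed form for all $N$, and the leading term saturates the bound. For repulsion, we derive the crossover to the Thomas-Fermi regime and two orders beyond mean field in that regime.

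## I. Introduction

Collective frequencies are among the most accurately measured properties of ultracold gases, which makes them sensitive tests of symmetry. A scale-invariant gas in a harmonic trap of frequency $\omega$ breathes at exactly $2\omega$ [1]. In two dimensions, renormalising the contact interaction introduces a scale and displaces this frequency [2,3]. This quantum anomaly has been observed in Fermi gases [4].

In one dimension, the same role is played by the three-body contact force, which dominates when the two-body coupling is tuned to zero [5–7]. Valiente and Pastukhov [8] studied its effect on the frequency $\omega_C$ of the lowest compressional mode, measured by $\Delta=\omega_C^2/\omega^2-4$. They solved the three-body problem and found $\Delta\approx 2g_\omega^2$, where $g_\omega$ is the running coupling at the scale of the trap. For a large repulsive cloud, mean-field theory and the local density approximation (LDA) gave $\Delta\approx g_\omega$. From these two cases they concluded that the anomaly raises the frequency, and that adding particles enhances the effect.

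The available many-body methods cannot establish these conclusions in general. Sum rules [9,10] bound $\omega_C$ only from above, so they cannot show that a shift is positive. Other treatments, mostly in two dimensions, expand about a scale-invariant point [2,11], work at large $N$ [12], use a modified Gross-Pitaevskii equation [13], or keep one hyperangular channel [14]. We know of no non-perturbative lower bound on the anomalous shift beyond the exactly solvable cases.

Here we prove such a bound for attractive bosons, valid for all particle numbers and couplings. We first collect the three-body and virial results that are needed (Secs. II–IV), and then state and prove the bound (Sec. V). We go on to calculate the shift for arbitrary $N$ at weak coupling of either sign (Sec. VI), and to take the repulsive many-body result of Ref. [8] beyond the LDA and beyond mean field (Sec. VII). Section V involves no approximation. Sections VI and VII are asymptotic calculations of the usual kind, without rigorous error estimates.

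## II. Hamiltonian of the system

We set $\hbar=m=\omega=1$ and remove the centre of mass $X$, which is unaffected by the interaction. The remaining coordinates $\mathbf x=(x_1-X,\dots,x_N-X)$ span a space of dimension $N-1$, with trap energy $K=|\mathbf x|^2/2$.

Each triple of particles $T$ has two Jacobi coordinates $\mathbf r_T$. We call $P_T$ the orthogonal projector onto their plane, and define $K_T=r_T^2/2=\mathbf x\cdot P_T\mathbf x/2$. Since every pair belongs to $N-2$ triples,

$$K_T=\frac16\sum_{i<j\in T}(x_i-x_j)^2,\qquad \sum_TK_T=\nu K,\qquad \nu=\frac{N(N-2)}3. \tag{1}$$

We regularise the three-body attraction by a Gaussian of range $b$ and strength $\lambda>0$:

$$H=-\frac12\nabla^2+K+\sum_TV_T,\qquad V_T=-\lambda\sigma e^{-\sigma K_T},\qquad \sigma=b^{-2}. \tag{2}$$

The spectrum is discrete. The ground state $\Psi_0$, of energy $E_0$, is unique and positive. It is therefore bosonic and even under $\mathbf x\to-\mathbf x$. Ground-state averages are written $\langle\cdot\rangle$.

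We define $\omega_C$ as the lowest excitation energy among all even states, and set

$$\Delta_N=\omega_C^2-4. \tag{3}$$

We shall prove that this level is bosonic and is excited by $K$, so that it is indeed the lowest compressional mode.

Without the trap, three particles form a trimer of energy $-Q_*^2/2$, where $Q_*b$ depends only on $\lambda$. The zero-range limit is $\lambda\to0$, $b\to0$ at fixed $Q_*$. It gives the boundary condition $\Psi\propto\log(Q_*e^\gamma r_T/2)$ of Ref. [8], with $\gamma$ Euler's constant. The repulsive gas obeys the same condition with $Q_*\gg1$, the deep bound states being discarded. We return to it in Secs. VI and VII.

## III. Three-body problem

For $N=3$, Eq. (2) describes one particle in a plane. Its zero-range limit is the standard two-dimensional point interaction [15], and the trap, being smooth at the origin, does not affect the convergence of the ground state and its energy. The limiting $s$-wave states are $e^{-r^2/2}U(\alpha,1,r^2)$, with $U$ the confluent hypergeometric function. They have energy $1-2\alpha$, where [8,16]

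$$\psi(\alpha)=2\log(Q_*/2)\equiv 2/g_\omega \tag{4}$$

and $\psi$ is the digamma function. The ground state corresponds to the unique positive root. This root tends to zero for weak attraction and is close to $Q_*^2/4$ for a tightly bound trimer.

At weak coupling of either sign it is convenient to use the coupling $u$ defined by

$$u^{-1}=g_\omega^{-1}+\gamma/2. \tag{5}$$

The Laurent series of $\psi$ about $0$ and $-1$ give the levels $1+u-\pi^2u^3/24$ and $3+u+u^2/2-\pi^2u^3/24$, up to $O(u^4)$. Hence

$$\Delta_3=2u^2+O(u^4). \tag{6}$$

We shall also need, for $\alpha>0$ and $z\ge0$, the integral

$$I(z)=\int_0^\infty ds\,e^{-(1+z)s}\,[\Gamma(\alpha)U(\alpha,1,s)]^2. \tag{7}$$

We insert $\Gamma(\alpha)U(\alpha,1,s)=\int_0^\infty e^{-sy}q^\alpha\,dy/y$, with $q=y/(1+y)$, and integrate over $s$. The substitution $w=y/(1+z+y)$ then gives

$$(1+z)I(z)=\int_0^1\!\!\int_0^1\frac{dw\,dw'}{ww'}\frac{(qq')^\alpha}{1-ww'}=\sum_{k=0}^\infty J_k^2,\qquad J_k=\int_0^1q^\alpha w^{k-1}dw, \tag{8}$$

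where $q=(1+z)w/(1+zw)$. At $z=0$ we have $J_k=1/(k+\alpha)$, so $I(0)=\psi'(\alpha)$. In general $q\le\min\{1,(1+z)w\}$, which implies $J_0\le\alpha^{-1}+\log(1+z)$ and $J_k\le1/k$ for $k\ge1$. Therefore

$$(1+z)I(z)\le\left[\alpha^{-1}+\log(1+z)\right]^2+\frac{\pi^2}6. \tag{9}$$

Finally, Eqs. (4) and (7) show that the zero-range ground state satisfies

$$-\frac{\partial E_0}{\partial\log Q_*}=\frac4{\psi'(\alpha)},\qquad \langle e^{-2zK}\rangle=\frac{I(z)}{\psi'(\alpha)}. \tag{10}$$

## IV. Tan's contact and the virial theorem

For any $N$, the breaking of scale invariance is measured by the operator

$$\mathcal C=b\,\partial_bH=\sum_T\mathcal C_T,\qquad \mathcal C_T=2\lambda\sigma\,\partial_\sigma\!\left(\sigma e^{-\sigma K_T}\right)=2\lambda\sigma(1-\sigma K_T)e^{-\sigma K_T}. \tag{11}$$

At fixed $\lambda$ we have $Q_*\propto1/b$, so $\langle\mathcal C\rangle=-\partial E_0/\partial\log Q_*$. Thus $\langle\mathcal C\rangle$ is Tan's contact, equal to $(2\pi)^{-1}\int C_3\,dx$ in the normalisation of Refs. [8,17].

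Since $\mathcal C_T=-2V_T-\mathbf x\cdot\nabla V_T$, the operator virial theorem [2,3] reads $-[H,[H,K]]=2H-4K+\mathcal C$. Its matrix element between $\Psi_0$ and an eigenstate of excitation energy $\omega_n>0$ is

$$(\omega_n^2-4)K_{0n}=-\mathcal C_{0n}. \tag{12}$$

We also recall the sum rule for the moments $m_p=\sum_{n>0}\omega_n^p|K_{0n}|^2$ [8,9]. With $\omega$ restored, $E_0=\omega f(t)$, where $t=\log(b\sqrt\omega)$ and $\lambda$ is fixed. One has $m_1=\partial E_0/\partial\omega^2$ and $m_{-1}=-\frac12\partial^2E_0/\partial(\omega^2)^2$. At $\omega=1$ these equal $(f+f'/2)/2$ and $(f-f''/4)/8$, so that

$$\Delta_N\le\frac{m_1}{m_{-1}}-4=\frac{2f'+f''}{f-f''/4}. \tag{13}$$

## V. Excitations at arbitrary coupling

### A. Lower bounds on the shift

Our main result is the following.

**Theorem.** *For Hamiltonian (2) with any $N\ge3$, $\lambda>0$ and $b>0$, the level $E_0+\omega_C$ contains a bosonic state coupled to the ground state by $K$, and*

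$$\Delta_N>0. \tag{14}$$

*If $b^2\le1/2$, then*

$$\Delta_N\ge\frac{\langle\mathcal C\rangle}{N-1}. \tag{15}$$

*In the zero-range limit at any fixed $Q_*$, with $\alpha$ the positive root of Eq. (4),*

$$\liminf_{b\to0}\ \inf_{N\ge3}\ \frac{3\Delta_N}{N(N-2)}\ \ge\ \delta(\alpha), \tag{16}$$

*where*

$$\delta(\alpha)=\max\left\{\frac{8\alpha^2/(1+\alpha)}{[1+\alpha\log(1+1/\alpha)]^2+\pi^2\alpha^2/6},\ \frac2{\psi'(\alpha)}\right\}. \tag{17}$$

The zero-range shift therefore grows at least as fast as $N(N-2)$ at every coupling. This holds from the nearly ideal gas to the self-bound droplets of Ref. [5].

For weak attraction, $u\approx-2\alpha$, and the bound becomes $\Delta_N\ge\frac23N(N-2)u^2[1+o(1)]$. We shall find in Sec. VI that this is the true leading term for every $N$.

### B. Correlation inequalities

By Eq. (12), we must compare the transition matrix elements of $\mathcal C$ and $-K$. We do so by writing the path integral as a mixture of Gaussian measures, as Mukherjee and Varadhan did for the polaron [18]. Bazaes, Mukherjee, Sellke and Varadhan [19] showed that the weights of such a mixture obey the Fortuin-Kasteleyn-Ginibre (FKG) inequality [20]. Related inequalities for positive-definite attractions appear in Ref. [21]. This subsection adapts these ideas to Eq. (2). The new step is their combination with the anomaly in Sec. V C.

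By a *Gaussian* we mean a function $G=e^{-\mathbf x\cdot M\mathbf x/2}$ with $M\ge0$. Let $F(\mathbf x)$ be continuous and polynomially bounded, and let $\bar F(\Sigma)$ be its average over the centred normal distribution of covariance $\Sigma$. We call $F$ *peaked* if $\bar F(\Sigma')\ge\bar F(\Sigma)$ whenever $0<\Sigma'\le\Sigma\le\frac12$ as matrices. The upper limit is the covariance of the non-interacting ground state.

The following functions are peaked:

1. $-K_T$, and every Gaussian $G$;
2. $-\|M\|K-G$;
3. $e^{-\beta K_T}+c_\beta K_T$, where $\beta>0$ and $c_\beta=\beta/(1+\beta/2)^2$;
4. $\mathcal C_T$, for any range $b$.

To check the first three, we note that $d\bar K_T=\frac12\mathrm{tr}(P_T\,d\Sigma)$ and $d\bar K=\frac12\mathrm{tr}\,d\Sigma$. Also $\bar G=\det(1+M\Sigma)^{-1/2}$, which gives

$$d\bar G=-\tfrac12\mathrm{tr}(D\,d\Sigma),\qquad D=\bar G\,M^{1/2}\left(1+M^{1/2}\Sigma M^{1/2}\right)^{-1}M^{1/2}. \tag{18}$$

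Items 1 and 2 follow from $0\le D\le M$. For $M=\beta P_T$ and $\Sigma\le\frac12$, the inverse matrix in Eq. (18) is at least $(1+\beta/2)^{-1}$. So is $\bar G$, because $P_T$ has rank two. Hence $D\ge c_\beta P_T$, which is item 3.

For item 4, let $\Sigma_T$ be the $2\times2$ covariance of $\mathbf r_T$. Then $\bar V_T=-\lambda\det(b^2+\Sigma_T)^{-1/2}$, and applying $b\,\partial_b$ gives

$$\bar{\mathcal C}_T=\lambda b^2\,\frac{\mathrm{tr}\,(b^2+\Sigma_T)^{-1}}{\sqrt{\det(b^2+\Sigma_T)}}. \tag{19}$$

This is positive and decreases with $\Sigma_T$.

**Lemma.** *Let $F$ be peaked, let $G$ and $W$ be Gaussians, and write $G_\tau=e^{-\tau(H-E_0)}G$ with $\tau>0$. Then*

$$\langle FWG_\tau\rangle\langle W\rangle\ge\langle FW\rangle\langle WG_\tau\rangle. \tag{20}$$

*Moreover, $\langle FW\rangle/\langle W\rangle$ does not increase when some of the $V_T$ are removed from $H$.*

To prove this, we divide an imaginary-time interval $[-\tau_0,\tau_0]$ into steps $\epsilon=\tau/n$. Let $\mu_0$ be the ground-state path measure of the free oscillator. It is the centred normal distribution of the positions $\mathbf x_j$, with covariance $\frac12e^{-\epsilon|j-k|}$ between times $j$ and $k$.

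To each site $v=(j,T)$ we attach the Gaussian $G_v=e^{-\sigma K_T(\mathbf x_j)}$ and the weight $\zeta_v=\epsilon\lambda\sigma$. We add one further site $*$, with $G_*=G(\mathbf x_n)$ and $\zeta_*=1$. For each set of sites $S$, we define a number $p(S)>0$ and a centred normal distribution $\mu_S$ by

$$W(\mathbf x_0)\prod_{v\in S}\zeta_vG_v\,d\mu_0=p(S)\,d\mu_S. \tag{21}$$

Enlarging $S$ adds a positive semidefinite matrix to the inverse covariance. The covariance of $\mu_S$ therefore decreases with $S$, and never exceeds that of $\mu_0$. This has two consequences.

First, $\phi(S)=\int F(\mathbf x_0)\,d\mu_S$ increases with $S$, because $F$ is peaked.

Second, for $v\notin S$, the ratio $p(S\cup\{v\})/p(S)=\zeta_v\int G_v\,d\mu_S$ increases with $S$, by Eq. (18) applied in path space. Adding sites one at a time, we obtain $p(S\cup S')\,p(S\cap S')\ge p(S)\,p(S')$.

The FKG theorem [20] states that, under this condition, any two increasing functions of $S$ have non-negative covariance in the distribution proportional to $p$. We apply it to $\phi$ and the indicator of $*\in S$. It follows that the mean of $\phi$ given $*\in S$ is at least its mean given $*\notin S$.

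In both means, the sum over the ordinary sites produces the factor

$$\prod_{j,T}\left[1-\epsilon V_T(\mathbf x_j)\right]=\exp\Big[-\epsilon\sum_{j,T}V_T(\mathbf x_j)+O(\epsilon)\Big].$$

The error is uniform in the path, since $V_T$ is bounded. We now let $\epsilon\to0$ and then $\tau_0\to\infty$. By the Feynman-Kac formula, the two means tend to $\langle FWG_\tau\rangle/\langle WG_\tau\rangle$ and $\langle FW\rangle/\langle W\rangle$. The polynomial growth of $F$ is harmless, because $\mathbf x_0$ has covariance at most $\frac12$ in every $\mu_S$. This proves Eq. (20).

For the second statement we omit the site $*$. Removing some of the $V_T$ amounts to conditioning on the absence of their sites from $S$. This is a decreasing event, so by the FKG theorem it cannot raise the mean of $\phi$. The same limits complete the proof. ∎

### C. Proof of the bounds

*Identification of the mode.* We follow an idea of Simon [22]. Suppose that an even state $\chi$ is orthogonal to $G\Psi_0$ for every Gaussian $G$. Differentiating with respect to $M$ at $M=1$ shows that all moments of even degree of $\chi\Psi_0e^{-K}$ vanish. Those of odd degree vanish by parity, so $\chi=0$.

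Let $\Pi$ project onto the even states of energy $E_0+\omega_C$. By the above, we can choose $G$ such that $\Psi_1=\Pi G\Psi_0\ne0$. We define

$$\ell(F)=\langle\Psi_0|F|\Psi_1\rangle .$$

As $\tau\to\infty$, we have $G_\tau\Psi_0=\langle G\rangle\Psi_0+e^{-\omega_C\tau}[\Psi_1+o(1)]$. The terms in $\langle G\rangle$ cancel in Eq. (20), leaving

$$\ell(FW)\langle W\rangle\ge\langle FW\rangle\,\ell(W). \tag{22}$$

Since $\ell(1)=0$, the choice $W=1$ shows that $\ell(F)\ge0$ for every peaked $F$. Item 2 then gives

$$\|M\|\,\ell(-K)\ge\ell(G)=\|\Psi_1\|^2>0. \tag{23}$$

Hence $\Pi K\Psi_0\neq0$. This state is bosonic, which proves the first assertion of the theorem.

*Comparison of the contact with the trap energy.* We define

$$Z(\beta)=\langle e^{-\beta K_T}\rangle,\qquad \eta_T(\beta)=\ell(e^{-\beta K_T})/Z(\beta).$$

Neither $Z$ nor $\langle\mathcal C_T\rangle$ depends on $T$, because $\Psi_0$ is symmetric. Also $\langle\mathcal C_T\rangle>0$: by the lemma it is at least its value in the free ground state, which is positive by Eq. (19).

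Equation (22) with $F=-K_T$ and $W=e^{-\beta K_T}$ says that $\eta_T'(\beta)\ge0$. We now use Eq. (11), with the derivative taken at fixed $\Psi_0$ and $\Psi_1$. For any $0<\beta\le\sigma$,

$$\ell(\mathcal C_T)=\langle\mathcal C_T\rangle\,\eta_T(\sigma)+2\lambda\sigma^2Z(\sigma)\,\eta_T'(\sigma)\ \ge\ \langle\mathcal C_T\rangle\,\eta_T(\beta). \tag{24}$$

This step replaces the microscopic scale $\sigma$ by an arbitrary scale $\beta$. It is the reason why the bound survives as $b\to0$.

Item 3 gives $\eta_T(\beta)\ge c_\beta\,\ell(-K_T)/Z(\beta)$. We insert this into Eq. (24) and sum over $T$ using Eq. (1). By Eq. (12), the left-hand side sums to $\Delta_N\,\ell(-K)$. Dividing by $\ell(-K)>0$, we find

$$\Delta_N\ge\nu\,c_\beta\,\frac{\langle\mathcal C_T\rangle}{Z(\beta)},\qquad0<\beta\le b^{-2}. \tag{25}$$

This proves Eq. (14). For Eq. (15) we take $\beta=2$, and use $c_2=\frac12$, $Z\le1$ and $\langle\mathcal C\rangle=\frac12\nu(N-1)\langle\mathcal C_T\rangle$.

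*Reduction to three particles.* The ratio $\langle\mathcal C_T\rangle/Z(\beta)$ is the average of $e^{\beta K_T}\mathcal C_T$ with weight $W=e^{-\beta K_T}$. Let $\sigma_1=\sigma-\beta>0$, and let $\mathcal C_T^{(1)}$ denote Eq. (11) with $\sigma_1$ in place of $\sigma$. Then

$$e^{\beta K_T}\mathcal C_T=\frac{\sigma^2}{\sigma_1^2}\,\mathcal C_T^{(1)}-\frac{2\lambda\beta\sigma}{\sigma_1}\,e^{-\sigma_1K_T}. \tag{26}$$

The first term is peaked, so its weighted average does not increase when we remove all interactions except $V_T$. What remains is the three-body problem together with decoupled oscillators. The subtracted term lies between $0$ and $2\lambda\beta\sigma/\sigma_1$ for either Hamiltonian. Therefore

$$\frac{\Delta_N}\nu\ge c_\beta\left[\frac{\langle\mathcal C\rangle_{N=3}}{\langle e^{-\beta K}\rangle_{N=3}}-\frac{2\lambda\beta}{1-\beta b^2}\right]. \tag{27}$$

The right-hand side does not depend on $N$.

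*Zero-range limit.* At fixed $\beta=2z$, the last term in Eq. (27) vanishes in this limit, and $\langle e^{-\beta K}\rangle_{N=3}$ tends to its value in Eq. (10).

The three-body contact converges as well. Equations (13) and (14) give $2f'+f''>0$, which means that $E_0$ is convex in $Q_*^2\propto e^{-2t}$ at fixed $\lambda$. Convex functions that converge pointwise to a differentiable function have convergent derivatives. Hence $\langle\mathcal C\rangle_{N=3}\to4/\psi'(\alpha)$, and

$$\liminf_{b\to0}\ \inf_{N\ge3}\frac{\Delta_N}\nu\ge\frac{8z}{(1+z)^2I(z)}\qquad\text{for every }z>0. \tag{28}$$

Taking $z=1/\alpha$ and using Eq. (9) gives the first entry in Eq. (17). Taking $z=1$ and using $I(1)\le I(0)=\psi'(\alpha)$ gives the second. This completes the proof of the theorem. ∎

The geometry entered only through the rank-two projectors $P_T$, which are permuted by particle exchange and sum to a multiple of the identity. The theorem therefore also holds for $N\ge2$ bosons with pair attraction in an isotropic two-dimensional trap. There $T$ labels pairs, $K_T=|\mathbf r_i-\mathbf r_j|^2/4$, and $Q_*^2/2$ is the dimer binding energy. The factor $N(N-2)/3$ becomes $N/2$, and the denominator in Eq. (15) becomes $2(N-1)$.

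## VI. Excitations in the few-body limit

We now consider the zero-range theory at fixed $N$ and small $u$. Negative $u$ describes the attractive ground state, and positive $u$ the repulsive gas of Ref. [8]. In both cases the shift is

$$\Delta_N=\frac23N(N-2)\,u^2\left\{1-(N-3)\left[\frac{N+1}3+3\log\frac92+3(N-4)\log\frac6{3+\sqrt5}\right]u+O(u^2)\right\}. \tag{29}$$

To derive it, we first show that the sum rule (13) is an equality to this order. Since $du/dt=u^2$, the matrix elements of $\mathcal C=\partial_tH$ are $O(u^2)$. At $u=0$, the only bosonic internal state with excitation energy $2$ is $(K-\langle K\rangle)\Psi_0$, and all other even bosonic excitations have $\omega_n\ge4$. For these, Eq. (12) gives $K_{0n}=O(u^2)$. They contribute to $m_{\pm1}$ only at order $u^4$.

It remains to find the energy to second order. We use renormalised perturbation theory, as in Ref. [23], with $V_T=\pi u\,\delta^{(2)}(\mathbf r_T)$. Terms involving a single triple reproduce the three-body energy shift $u+O(u^3)$ of Sec. III.

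Each ordered pair of distinct triples adds $-\int_0^\infty\langle V_T(\tau)V_{T'}(0)\rangle_c\,d\tau$, with the connected correlator taken in the free ground state. There $\mathbf r_T(\tau)$ and $\mathbf r_{T'}(0)$ are jointly normal, and we need their density at the origin. If $\theta_1,\theta_2$ are the principal angles between the two planes, the contribution is

$$-u^2\int_0^\infty d\tau\left[\prod_{i=1,2}\left(1-e^{-2\tau}\cos^2\theta_i\right)^{-1/2}-1\right]=-u^2\log\frac2{\sin\theta_1+\sin\theta_2}. \tag{30}$$

The angles follow from the scalar products of the Jacobi vectors. For a given $T$, there are $3(N-3)$ triples that share two of its particles, with cosines $(1,\frac13)$. There are $\frac32(N-3)(N-4)$ triples that share one, with cosines $(\frac23,0)$. Disjoint triples do not contribute. Since there are $\nu(N-1)/2$ triples in all,

$$f=\frac{N-1}2\left[1+\nu u-\nu B_Nu^2+O(u^3)\right],\qquad B_N=\frac32(N-3)\left[\log\frac92+(N-4)\log\frac6{3+\sqrt5}\right]. \tag{31}$$

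Inserting this into Eq. (13), with $du/dt=u^2$, gives

$$\Delta_N=2\nu u^2\left[1-(\nu-1+2B_N)u+O(u^2)\right].$$

This is Eq. (29), because $\nu-1=(N-3)(N+1)/3$.

For $N=3$ the cubic term vanishes, in agreement with the exact result (6). For every $N$, the leading term equals the weak-coupling limit of the lower bound (16).

## VII. Many-body problem

At large $N$, the expansion parameter in Eq. (29) is $\kappa=\nu u$. We now treat the repulsive gas when $\kappa$ is not small.

### A. Mean-field crossover

For $N\to\infty$ at fixed $\kappa>0$, Gross-Pitaevskii theory applies, with three-body coupling $\sqrt3\pi u$. It gives $f=Ne(\kappa)/2$, where

$$e(\kappa)=\min_{\|\varphi\|=1}\int dx\left(\varphi'^2+x^2\varphi^2+\sqrt3\pi\kappa\,\varphi^6\right). \tag{32}$$

The interaction in this functional is scale invariant, so the breathing mode is a pure dilation and $\langle K\rangle=f/2$ [1]. Under a dilation by a factor $s$, the trap energy scales as $s^2$. The contact, which is $u$ times the interaction energy, scales as $s^{-2}$. Equation (12) therefore gives $\Delta=\langle\mathcal C\rangle/\langle K\rangle=2f'/f$ at leading order, that is,

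$$\Delta=u\,\Phi(\kappa),\qquad\Phi(\kappa)=\frac{d\log e(\kappa)^2}{d\log\kappa}. \tag{33}$$

The crossover function obeys

$$\frac{3\sqrt3}{2\pi}\,\frac{2\kappa}{1+2\kappa}\ \le\ \Phi(\kappa)\ \le\ \frac{2\kappa}{1+2\kappa}, \tag{34}$$

where $3\sqrt3/2\pi\approx0.83$. To see this, we minimise Eq. (32) over dilations first:

$$e(\kappa)^2=4\min_\varphi\left(\int x^2\varphi^2\right)\left(\int\varphi'^2+\sqrt3\pi\kappa\int\varphi^6\right).$$

As a minimum of affine functions of $\kappa$, this is concave. It equals $1$ at $\kappa=0$, and a Gaussian trial function gives $e(\kappa)^2\le1+2\kappa$. Concavity implies $\Phi\le1-e(\kappa)^{-2}$, which yields the upper bound. It also implies that the slope of $e(\kappa)^2$ is never below its limit as $\kappa\to\infty$. That limit is $3\sqrt3/\pi$, from the semicircular Thomas-Fermi density, and this yields the lower bound.

One has $\Phi\approx2\kappa$ for $\kappa\ll1$, and $\Phi\to1$ for $\kappa\gg1$. Equation (33) thus joins the quadratic and linear laws of Ref. [8]. The linear law requires $N^2g_\omega\gg1$, and for repulsion the $N^2$ enhancement saturates at $N\sim g_\omega^{-1/2}$.

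### B. Local density approximation beyond mean field

Finally, we let $N\to\infty$ at fixed central density. We write $L=-\log(na_3)$, where $n$ is the density and $(Q_*a_3)^2=8e^{-2\gamma}$. Pastukhov's equation of state [17] is

$$\frac EN=\frac{\pi n^2}{2\sqrt3\,L}\left[1-\frac{A_1}{\sqrt L}+\frac{A_2-\frac12\log L}L+o(L^{-1})\right], \tag{35}$$

with $A_1=4\cdot3^{1/4}/\sqrt\pi$. The constant $A_2\approx9.863$ was obtained numerically in that work.

The equilibrium pressure obeys $\partial_xP=-nx$. A small displacement field $\xi(x)$ of frequency $\omega_C$ satisfies the hydrodynamic equation

$$(\omega_C^2-1)\,n\,\xi=-\partial_x\left(\Gamma P\,\partial_x\xi\right),\qquad\Gamma=\frac{d\log P}{d\log n}. \tag{36}$$

From Eq. (35) and $P=n^2\partial_n(E/N)$, we find

$$\Gamma-3=\frac1L-\frac{A_1}{2L^{3/2}}+\frac{A_2+1-\frac12A_1^2-\frac12\log L}{L^2}+o(L^{-2}). \tag{37}$$

For constant $\Gamma$, the mode is exactly $\xi=x$. The variation of $\Gamma$ across the cloud is $O(L^{-2})$, so we may treat it to first order, as in Ref. [24]. Using $\int nx^2dx=\int P\,dx$, we obtain

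$$\Delta=\frac{\int(\Gamma-3)P\,dx}{\int P\,dx}.$$

Only the first term of Eq. (37) is affected by the averaging at this order. Let $y$ be the position in units of the cloud radius, and $L_0$ the central value of $L$. The leading profiles are $P\propto(1-y^2)^{3/2}$ and $L=L_0-\frac12\log(1-y^2)$. The weighted mean of $\log(1-y^2)$ is $\psi(\frac52)-\psi(3)=\frac76-2\log2$. Hence

$$\Delta=\frac1{L_0}\left[1-\frac{2\cdot3^{1/4}}{\sqrt{\pi L_0}}+\frac{A_3-\frac12\log L_0}{L_0}+o(L_0^{-1})\right], \tag{38}$$

where $A_3=A_2+\frac{19}{12}-\log2-8\sqrt3/\pi\approx6.34$.

The leading term is the result of Ref. [8]. The shift of 3–4% in $\omega_C^2$ estimated there corresponds to $L_0\approx7$. At this value the two corrections in the bracket are about $-0.56$ and $+0.77$. Mean-field theory is therefore not quantitatively controlled at such couplings.

## VIII. Conclusions

We have proved that the scale anomaly raises the lowest compressional frequency of trapped one-dimensional bosons with three-body attraction, for every particle number and coupling strength. The shift is at least the contact per internal degree of freedom. In the zero-range limit it grows at least as $N(N-2)$, with a coefficient that matches perturbation theory at weak coupling. The same proof fixes the sign of the anomalous shift for attractive bosons in two dimensions.

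For weak coupling of either sign, we have obtained the shift through third order for all $N$. For repulsion, we have connected this result to the Thomas-Fermi regime and added two orders beyond mean field there. The weights in Eq. (21) are not positive for repulsive forces, so a non-perturbative proof of the sign in that case remains open.
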